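# Conformal Killing spinors and supersymmetric solutions of (1,0) superconformal theories in six dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The supersymmetric configurations of six-dimensional (1,0) superconformal theories of vector, tensor and hypermultiplets are classified with respect to all sixteen supercharges. Earlier classifications cover the eight Poincaré supercharges. Up to conformal and R-symmetry transformations there are exactly 22 non-zero spaces of Killing spinors, of which 7 consist of constant spinors. The number of preserved supersymmetries is 1, 2, 3, 4, 6, 8 or 16, and the values 3 and 6 require hypermultiplets. We give the conditions on the fields in every case, and all configurations with more than four supersymmetries in closed form. We also show that, in the model without Stückelberg couplings, every instanton on $\mathbb{CP}^2$ gives a smooth supersymmetric solution on $\mathbb R^{5,1}$ which decays in all five spatial directions.

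## 1 Introduction

The search for a description of coincident M5-branes has led to classical six-dimensional theories with (1,0) superconformal symmetry. Samtleben, Sezgin and Wimmer coupled non-abelian tensor multiplets to vector multiplets [1], and later added hypermultiplets [2]. These theories have eight Poincaré and eight special supersymmetries.

Akyol and Papadopoulos solved their Killing spinor equations (KSEs) using spinorial geometry [5]. They found configurations with 1, 2, 4 and 8 Killing spinors [3], and a further case with 3 in the presence of hypermultiplets [4]. Both papers take the supersymmetry parameter to be constant. They therefore do not see the special supersymmetries of a solution, nor any solution whose Killing spinors all depend on position.

Here we remove that restriction. The main result is the list of all spaces of Killing spinors in table 1, together with the conditions that each imposes on the fields. Seven entries are those of [3, 4]. The other fifteen cannot be turned into constant spinors by any conformal transformation. One of them has exactly six supersymmetries, and is a plane wave supported jointly by tensor multiplets and hypermultiplets. The proof uses only Bianchi identities and self-duality, so it applies to every gauge group, set of couplings and hyper-Kähler cone.

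Several ingredients are known. The pointwise algebra of section 3.3 is that of [3, 4], written in a moving frame. The idea that Killing spinors generate a superalgebra is standard, see for example [6]. Among our half supersymmetric solutions are the self-dual string [8] and the 3-brane defect described in [9]. After a Weyl rescaling, the six half supersymmetric cases give geometries which occur as maximally supersymmetric backgrounds in [6, 7]. Instantons on $\mathbb{CP}^2$ are known to be supersymmetric in a five-dimensional reduction of the M5-brane theory [10]; section 5 adds the six-dimensional tensor fields which they source.

Section 2 describes the theories and their KSEs. Section 3 determines the Killing spinors. Section 4 gives the conditions on the fields and shows that every case occurs. Section 5 constructs the localized solutions, and section 6 contains concluding remarks. Appendix A derives the integrability conditions.

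## 2 (1,0) superconformal theories and KSEs

### 2.1 Fields and field equations

The vector multiplets have field strengths $\mathcal F^r$ and auxiliary triplets $Y^r_a$. The tensor multiplets have scalars $\phi^I$ and 3-form field strengths $\mathcal H^I$. The couplings include gauge invariant tensors $d^I_{rs}$, $h^r_I$ and $g^{Ir}$, of which the last two are of Stückelberg type [1].

The hyper-scalars take values in a hyper-Kähler cone, whose isometries $X_{\mathfrak m}$ are gauged with an embedding tensor $\Theta_r^{\mathfrak m}$ [2]. Let $q$ be the quaternionic row vector of frame components of the homothety of the cone. For a flat cone, $q$ is just the vector of hyper-scalars. Let $\mathcal D$ be the covariant derivative of the hyperini, which commutes with left multiplication by quaternions. The covariant derivative of the homothety is the identity, so $\mathcal D_\mu q$ is the frame expression of the gauge covariant derivative of the hyper-scalars. Theories without hypermultiplets are included by setting $q=0$.

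The classification uses only the following properties of these theories:

$$
D\mathcal F^r=h^r_I\mathcal H^I,\qquad \mathcal H^I=*\mathcal H^I,\qquad [\mathcal D_\mu,\mathcal D_\nu]q=-\mathcal F^r_{\mu\nu}\Theta_r^{\mathfrak m}X_{\mathfrak m},\qquad h^r_I\Theta_r^{\mathfrak m}=0. \tag{2.1}
$$

For examples we use the minimal model of [1] with $h=g=0$, as in section 5 of [3], together with flat ungauged hypermultiplets. Its vector multiplets are off-shell, and its equations are

$$
d\mathcal H^I=d^I_{rs}\mathcal F^r\wedge\mathcal F^s,\qquad \Box\phi^I=-\tfrac12 d^I_{rs}\left(\mathcal F^r_{\mu\nu}\mathcal F^{s\,\mu\nu}-8Y^r_aY^s_a\right),\qquad \Box q=0. \tag{2.2}
$$

We call this the free model when the gauge group is abelian and $d^I_{rs}=0$. The indices $r$ and $I$ will usually be suppressed.

### 2.2 KSEs

We write symplectic Majorana-Weyl spinors as columns in $\mathbb H^2$, with the R-symmetry $Sp(1)$ acting on the right [11]. A spacetime point is a Hermitian matrix

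$$
x=x^\mu\sigma_\mu=\begin{pmatrix}u&w\\ \bar w&v\end{pmatrix},\qquad u=x^0+x^5,\quad v=x^0-x^5,\quad w=x^m\tau_m, \tag{2.3}
$$

where $(\tau_1,\dots,\tau_4)=(1,i,j,k)$. The metric is $|dw|^2-du\,dv$. We write $\mathbb C=\mathbb R+i\mathbb R$.

The gamma matrices act on one chirality as $\sigma_\mu$ and on the other as $\tilde\sigma_\mu=\sigma_\mu-\operatorname{tr}\sigma_\mu$. They obey $\operatorname{Re}\operatorname{tr}(\tilde\sigma^\mu\sigma_\nu)=2\delta^\mu_\nu$. For row vectors $p_\mu$ one has

$$
\tilde\sigma^\mu\epsilon\,p_\mu=\begin{pmatrix}2\epsilon_1p_u+\tau_m\epsilon_2p_m\\ \bar\tau_m\epsilon_1p_m+2\epsilon_2p_v\end{pmatrix}. \tag{2.4}
$$

The sixteen supersymmetries are parametrized by the conformal Killing spinors

$$
\epsilon(x)=\epsilon_0+x\eta,\qquad Z=(\epsilon_0,\eta)\in\mathbb T=\mathbb H^4. \tag{2.5}
$$

We identify $Z$ with its spinor field. The gaugini, tensorini and hyperini KSEs are

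$$
G\epsilon+\epsilon y=0,\qquad M\epsilon+4\phi\,\eta=0,\qquad Q(Z):=\tilde\sigma^\mu\epsilon\,\mathcal D_\mu q+4\eta\,q=0. \tag{2.6}
$$

Here $y$ is the triplet $Y_a$ regarded as an imaginary quaternion, and

$$
G=\gamma(\mathcal F)+\tfrac12h\phi,\qquad \gamma(\mathcal F)=\tfrac14\mathcal F_{\mu\nu}\sigma^\mu\tilde\sigma^\nu,\qquad M=\tfrac1{12}\mathcal H_{\mu\nu\rho}\tilde\sigma^\mu\sigma^\nu\tilde\sigma^\rho+D_\mu\phi\,\tilde\sigma^\mu. \tag{2.7}
$$

The map $\gamma$ identifies 2-forms with matrices of vanishing real trace. The two terms of $M$ are its anti-Hermitian and Hermitian parts, and they determine $\mathcal H$ and $D\phi$. Self-duality means that $\mathcal H_{\mu\nu\rho}\sigma^\mu\tilde\sigma^\nu\sigma^\rho=0$.

For $\eta=0$ these are the KSEs of [3, 4]. The terms in $\eta$ are the usual special supersymmetry transformations [12, 2]; see equation (4.2) of [13] for the same normalization. They are fixed by Weyl covariance. If the metric is multiplied by $e^{2\Upsilon}$, the forms are unchanged, the fields $\phi,q,y$ are multiplied by $e^{-2\Upsilon}$, and

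$$
\epsilon\to e^{\Upsilon/2}\epsilon,\qquad \eta\to e^{-\Upsilon/2}\left(\eta+\tfrac12\partial_\mu\Upsilon\,\tilde\sigma^\mu\epsilon\right).
$$

The derivatives of $\Upsilon$ then cancel in (2.6).

### 2.3 The invariant form

The space $\mathbb T$ carries the non-degenerate skew-Hermitian form

$$
\Omega(Z,Z')=\eta^\dagger\epsilon'-\epsilon^\dagger\eta', \tag{2.8}
$$

which does not depend on $x$. The conformal group acts as the group $SO^*(8)$ of $\mathbb H$-linear maps preserving $\Omega$. An R-symmetry acts as $Z\to Za$ with $|a|=1$, and conjugates the values of $\Omega$. Two real subspaces of $\mathbb T$ are *equivalent* if these transformations relate them. We call $Z$ *null* if $\Omega(Z,Z)=0$.

We need two standard facts [14]. Quaternionic skew-Hermitian forms of a given dimension are classified by their rank. By Witt's theorem, two $\mathbb H$-independent sets of vectors with the same Gram matrix are related by $SO^*(8)$.

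Our representatives are built from

$$
e_1=\binom10,\quad e_2=\binom01,\quad s_1=\binom u{\bar w},\quad s_2=\binom wv,\quad t_a=s_a+e_ai,\quad t'_a=s_aj+e_aji. \tag{2.9}
$$

The only non-zero products among the first four are $\Omega(s_a,e_b)=-\Omega(e_a,s_b)=\delta_{ab}$. The spinors $t_1,t_2,t'_1,t'_2$ are mutually orthogonal, and each has $\Omega(Z,Z)=2i$.

## 3 Killing spinors

### 3.1 The spaces of Killing spinors

Consider smooth fields which satisfy (2.1) on an open subset of $\mathbb R^{5,1}$. Let $K\subset\mathbb T$ be the real vector space of solutions of (2.6), and let $N=\dim_{\mathbb R}K$. Let $V$ be the quaternionic span of $K$, let $n=\dim_{\mathbb H}V$, and let $\rho$ be the rank of $\Omega$ on $V$.

**Theorem.** *If $K\neq0$, it is equivalent to exactly one of the 22 spaces in table 1. The five starred classes require $q\not\equiv0$. Each class is the full space of Killing spinors of a solution of the free model, and for the other 17 this solution can be chosen without hypermultiplets.*

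| Class | $N$ | Killing spinors | $(n,\rho)$ |
|---|---|---|---|
| 1 | 1 | $e_2\mathbb R$ | (1,0) |
| 2 | 1 | $t_1\mathbb R$ | (1,1) |
| 3 | 2 | $e_2\mathbb C$ | (1,0) |
| 4 | 2 | $t_1\mathbb C$ | (1,1) |
| 5 | 2 | $e_1\mathbb R\oplus e_2\mathbb R$ | (2,0) |
| 6 | 2 | $e_1\mathbb R\oplus s_1\mathbb R$ | (2,2) |
| 7* | 3 | $e_2\operatorname{Im}\mathbb H$ | (1,0) |
| 8 | 4 | $e_2\mathbb H$ | (1,0) |
| 9 | 4 | $t_1\mathbb H$ | (1,1) |
| 10 | 4 | $e_1\mathbb C\oplus e_2\mathbb C$ | (2,0) |
| 11 | 4 | $t_1\mathbb C\oplus e_2\mathbb C$ | (2,1) |
| 12 | 4 | $e_1\mathbb C\oplus s_1\mathbb C$ | (2,2) |
| 13 | 4 | $t_1\mathbb C\oplus t_2\mathbb C$ | (2,2) |
| 14 | 4 | $e_1\mathbb R\oplus e_2\mathbb R\oplus s_1\mathbb R\oplus s_2\mathbb R$ | (4,4) |
| 15* | 6 | $t_1\mathbb C\oplus e_2\mathbb H$ | (2,1) |
| 16 | 8 | $e_1\mathbb H\oplus e_2\mathbb H$ | (2,0) |
| 17 | 8 | $t_1\mathbb H\oplus e_2\mathbb H$ | (2,1) |
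| 18 | 8 | $e_1\mathbb H\oplus s_1\mathbb H$ | (2,2) |
| 19* | 8 | $e_1\mathbb C\oplus e_2\mathbb C\oplus s_1\mathbb C\oplus s_2\mathbb C$ | (4,4) |
| 20* | 8 | $t_1\mathbb C\oplus t'_1\mathbb C\oplus t_2\mathbb C\oplus t'_2\mathbb C$ | (4,4) |
| 21* | 8 | $t_1\mathbb C\oplus t'_1\mathbb C\oplus e_2\mathbb H$ | (3,2) |
| 22 | 16 | $\mathbb T$ | (4,4) |

*Table 1. The spaces $K_1,\dots,K_{22}$. The classes with $\rho=0$ are those of [3, 4].*

The invariants $(N,n,\rho)$ separate all entries except the pairs 12, 13 and 19, 20. In each pair, only the first space contains a non-zero null element. So the entries are inequivalent. The rest of this section shows that the list is complete. Existence is proved in section 4.4.

### 3.2 Closure

It is shown in appendix A that

$$
Z,W\in K\quad\Longrightarrow\quad Z\,\Omega(Z,W)-W\,\Omega(Z,Z)\in K. \tag{3.1}
$$

This forces $K$ to be, after an R-symmetry transformation, of one of four types.

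- **Real:** $\Omega$ takes real values on $K$.
- **Complex:** $Ki=K$, and $\Omega|_K$ is non-zero with values in $\mathbb C$.
- **Quaternionic:** $K=V$ and $\Omega|_K\neq0$.
- **Mixed:** $K=Z\mathbb R\oplus K'$, where $\Omega(Z,Z)=i$, $K'i=K'$ and $\Omega(K,K')=0$.

To prove this, note that $\Omega(Z,W)+\Omega(W,Z)=2\operatorname{Im}\Omega(Z,W)$. So $K$ is of real type if all its elements are null.

Otherwise we may arrange that $\Omega(Z,Z)=i$ for some $Z\in K$. By (3.1), the operator $LW=Z\Omega(Z,W)-Wi$ preserves $K$. On the three summands of

$$
\mathbb T=Z\mathbb C\oplus Zj\mathbb C\oplus Z^\perp
$$

it acts as right multiplication by $0$, $-2i$ and $-i$. These summands are distinct eigenspaces of $L^2$. Hence $K$ is the sum of its intersections with them, and the last two intersections are complex. Put $K'=K\cap Z^\perp$.

Suppose that $K\cap Zj\mathbb C\neq0$. Then $Zj\mathbb C\subset K$, and (3.1) applied to $(Zj,Z)$ gives $2Zi\in K$. Thus $Z\mathbb H\subset K$. Applying (3.1) to $(Za,W)$ with $W\in K'$ gives $W\bar aia\in K$ for all $a\in\mathbb H$. So $K$ is quaternionic.

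Otherwise $K=Z\mathbb C\oplus K'$ or $K=Z\mathbb R\oplus K'$. For $W\in K'$, applying (3.1) to $(W,Z)$ gives $Z\,\Omega(W,W)\in K$. In the first case, polarization shows that $\Omega$ is complex valued on $K'$, so $K$ is of complex type. In the second case $\Omega$ is real valued on $K'$. It is also complex linear in its second argument, so it vanishes there, and $K$ is of mixed type.

### 3.3 The KSEs on two independent spinors

Take two $\mathbb H$-independent elements of $K$ as the columns of a matrix $E=E_0+xB$. Let $\Delta$ be the determinant of $E$ regarded as a complex $4\times4$ matrix. According to the rank of $\Omega$, their quaternionic span is equivalent to that of $(e_1,e_2)$, $(t_1,e_2)$ or $(e_1,s_1)$. For these pairs $\Delta$ is $1$, $1+u^2$ and $|w|^2$, respectively. So $E$ is invertible on a dense open set. We work on such sets without further comment, since a KSE which holds there holds everywhere by continuity.

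**Tensor multiplets.** The tensorini KSE is $\mathbb H$-linear, so it holds on all of $V$. If $n\geq2$, it gives

$$
M=-4\phi\,BE^{-1}. \tag{3.2}
$$

If $n\geq3$, then at each point some non-zero element of $V$ has $\epsilon=0$, and hence $\eta\ne0$. Therefore

$$
n\geq3\quad\Longrightarrow\quad\phi=\mathcal H=0. \tag{3.3}
$$

**Hypermultiplets.** Put $z=x^3-ix^4$, so that $w=x^1+ix^2+jz$. Define the complex functions

$$
\psi_{16}=1,\qquad \psi_{19}=z^{-2},\qquad \psi_{20}=\left(|w|^2-(u+i)(v+i)\right)^{-2},\qquad \psi_{21}=(u+i)^{-2}. \tag{3.4}
$$

Each $\psi_A$ solves the wave equation and satisfies

$$
\tilde\sigma^\mu\epsilon\,\partial_\mu\psi_A+4\eta\,\psi_A=0\qquad\text{for all }Z\in K_A.
$$

This is trivial for $K_{16}$. The other cases are checked as follows.

- For $K_{19}$, one has $\tau_m(\alpha+j\beta)\partial_m\psi=-2\beta\,d\psi/dz$ when $\alpha,\beta\in\mathbb C$. The result follows on inserting $e_a$ and $s_a$ in (2.4).
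- The elements of $K_{20}$ are $\epsilon=x\eta+\eta i=\sigma_\mu\eta\,\zeta^\mu$, with $\zeta^\mu=x^\mu+i\delta^\mu_0$. The result follows from $\psi_{20}=(\zeta\cdot\zeta)^{-2}$ and the Clifford relation.
- The elements of $K_{21}$ have $\eta=(a,0)^T$ and $\epsilon_1=a(u+i)$ with $a\in\mathbb H$. The result follows from (2.4).

Consequently the hyperini KSE on $K_A$ takes the same form as for constant spinors:

$$
Q(Z)=\tilde\sigma^\mu\epsilon\,p_\mu,\qquad p_\mu=\psi_A\,\mathcal D_\mu(\psi_A^{-1}q),\qquad Z\in K_A. \tag{3.5}
$$

**The pointwise system.** At a fixed point, consider any set of equations of the forms $G\epsilon+\epsilon y=0$ and $\tilde\sigma^\mu\epsilon\,p_\mu=0$.

**Lemma.** *If the columns of an invertible matrix $E$ solve these equations, their solution space is $\{Ec: c_1,c_2\in S\}$, where $S$ is $\mathbb R$, a conjugate of $\mathbb C$, or $\mathbb H$. The last case occurs only if $G=y=p=0$. In particular, a solution space of real dimension greater than four forces $G=y=p=0$.*

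To see this, define a frame $\ell_\alpha$ by $\ell_\alpha^\mu\sigma_\mu=E\sigma_\alpha E^\dagger$, and put $\hat p_\alpha=\ell_\alpha^\mu p_\mu$. Then $E^\dagger\tilde\sigma^\mu Ec\,p_\mu=\tilde\sigma^\alpha c\,\hat p_\alpha$. By (2.4), the columns of $E$ are solutions if and only if

$$
G=-EyE^{-1},\qquad \hat p_u=\hat p_v=\hat p_1=0,\qquad i\hat p_2+j\hat p_3+k\hat p_4=0. \tag{3.6}
$$

For imaginary $a=a^m\tau_m$ and $m\ge2$ we have $\tau_ma+a\tau_m=-2a^m$. So, given (3.6), $Ec$ is a solution if and only if the imaginary part $a$ of each entry of $c$ satisfies

$$
[y,a]=0,\qquad a^m\hat p_m=0. \tag{3.7}
$$

If two independent $a$ satisfy (3.7), then $y=0$ and $\hat p_m=\nu_m\hat p$, where $\nu$ is a unit imaginary quaternion orthogonal to both. Equation (3.6) then gives $G=0$ and $\nu\hat p=0$. Finally, a real subspace of $\mathbb H^2$ of dimension greater than four contains the columns of an invertible matrix. This proves the lemma.

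### 3.4 Killing spinor representatives

#### 3.4.1 Real type

Suppose first that $\Omega|_K=0$. By Witt's theorem we may take all Killing spinors to be constant.

If $n=1$, then $K=e_2S$ for a real subspace $S\subset\mathbb H$. Left and right multiplication by unit quaternions generate $SO(4)$, and bring $S$ to $\mathbb R$, $\mathbb C$, $\operatorname{Im}\mathbb H$ or $\mathbb H$. These are classes 1, 3, 7 and 8. In class 7 the gaugini KSE gives $Ge_2=-e_2aya^{-1}$ for $a=i,j,k$, so $y=0$. Then $e_2$ also solves the gaugini and tensorini KSEs, and this class requires $q\not\equiv0$.

If $n=2$, we may assume that $e_1,e_2\in K$. Applying the lemma at every point and intersecting the resulting subalgebras $S$ gives classes 5, 10 and 16.

Suppose next that $\Omega|_K\neq0$. We may assume that $e_1,s_1\in K$. If they span $K$, this is class 6. Otherwise $K$ contains a non-zero null element orthogonal to both, which we may take to be $e_2$. The tensor multiplets then vanish by (3.3).

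Apply the lemma with $E=1$, using (3.5) on $K_{19}$. Since $s_1=(u,\bar w)^T$ is a solution, $w\in S$ at each point. Hence $s_2=(w,v)^T$ is also a solution, and $K\supset K_{14}$. As $\Omega$ is real on $K$, every element of $K$ has real coefficients in the basis $e_a,s_a$. So $K=K_{14}$.

#### 3.4.2 Mixed type

We may take $Z$ proportional to $t_1$. If $K'\neq0$, we may also assume that $e_2\mathbb C\subset K'$. Apply the lemma with $E=(t_1,e_2)$, again using (3.5) on $K_{19}$. Since $e_2i$ is a solution, $i\in S$ at each point, and so $t_1i\in K$. This contradicts the form of $K$. Thus $K'=0$, which is class 2.

#### 3.4.3 Complex type

Here $-i\Omega$ is a non-zero Hermitian form on $K$. Right multiplication by $j$ reverses its sign. If $\dim_{\mathbb C}K=1$ we obtain class 4. If $\dim_{\mathbb C}K=2$, the signature may be taken to be $(1,0)$, $(1,1)$ or $(2,0)$, and Witt's theorem gives classes 11, 12 and 13.

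Now let $\dim_{\mathbb C}K\geq3$, and choose a complex 3-dimensional subspace $P\subset K$ containing a non-null element. The radical of $\Omega|_P$ lies in a single quaternionic line, because the orthogonal complement of a non-null element contains no totally null quaternionic plane. By Witt's theorem we may therefore assume that $P\subset K_A$, where

- $A=19$ if $P$ has signature $(2,1)$ or $(1,1)$;
- $A=20$ if $P$ has signature $(3,0)$;
- $A=21$ if $P$ has signature $(2,0)$ or $(1,0)$.

For signature $(1,0)$ the radical is a whole quaternionic line, and $P=K_{15}$.

A non-zero spinor (2.5) vanishes at most along a line, since the Hermitian matrices annihilating a given $\eta\ne0$ form a real line. The zero set of an element of $P$ depends only on its class in $\mathbb P(P)=\mathbb{CP}^2$. So these zero sets fill a semi-algebraic set of dimension at most five. At any other point, the values of the spinors in $P$ form a real 6-dimensional space. The lemma gives

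$$
G=y=0,\qquad \mathcal D(\psi_A^{-1}q)=0. \tag{3.8}
$$

If $q$ vanished identically, $K$ would be the solution space of the tensorini KSE. That space is quaternionic, so a non-zero $\Omega$ cannot be complex valued on it. Hence $q\neq0$ at some point. There the hyperini KSE determines $\eta$ from $\epsilon$, so it has at most eight independent solutions. By (3.5) and (3.8), its solution space is exactly $K_A$.

If the tensor multiplets vanish, then $K=K_A$, and we obtain classes 19, 20 and 21.

If they do not vanish, then $n=2$ by (3.3). Since $K\ne V$, we have $K=P$, and $K\cap Kj$ is a quaternionic line. For $Z\in K$, the function $\Omega(Z,\cdot)$ on this line is both $\mathbb H$-linear and complex valued, so it vanishes. The signature of $K$ is therefore $(1,0)$, and this is class 15.

#### 3.4.4 Quaternionic type

We may assume that $t_1\mathbb H\subset K$. In equation (A.4), the spinors $t_1$ and $t_1j$ have the same $\xi$ and $\lambda$ and opposite non-zero values of $\omega$. Hence $q=0$.

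For $n\leq2$, the rank of $\Omega$ gives classes 9, 17 and 18. For $n\geq3$, equation (3.3) and the lemma show that every term in (2.6) vanishes, so $K=\mathbb T$. This completes the list.

## 4 The conditions on the fields

The conditions below are necessary and sufficient for all spinors of the given class to be Killing.

### 4.1 Solutions with $n=1$

These are classes 1–4 and 7–9. Let $Z=e_2$ or $Z=t_1$, and define a null vector field $\xi$ by $\xi^\mu\sigma_\mu=\epsilon\epsilon^\dagger$. In the first case $\xi=\partial_v$. In the second,

$$
\xi(u)=1+u^2,\qquad \xi(v)=|w|^2,\qquad \xi(w)=(u+i)w. \tag{4.1}
$$

Write $\xi^\flat$ for the dual 1-form. By (A.2) and (A.3), the gaugini and tensorini KSEs for $Z$ are equivalent to

$$
\iota_\xi\mathcal F=h\phi\,\xi^\flat,\qquad y=-\frac{\epsilon^\dagger G\epsilon}{\epsilon^\dagger\epsilon},\qquad \iota_\xi\mathcal H=-D(\phi\,\xi^\flat),\qquad D_\xi\phi=-\tfrac13(\nabla\!\cdot\xi)\,\phi. \tag{4.2}
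$$

The spinor $Za$ then solves them if and only if $[y,a]=0$. So there is no further condition for $N=1$, while $y\in i\mathbb R$ for $N=2$, and $y=0$ for $N=3,4$.

In class 9 the hyperini KSE is $q=0$. In the other classes, use (3.5) with $\psi_{16}$ and $E=(e_2,e_1)$ if $Z=e_2$, and with $\psi_{21}$ and $E=(t_1,e_2)$ if $Z=t_1$. The hyperini KSE becomes

$$
\hat p_u=0,\qquad \bar\tau_m\,a\,\hat p_m=0\quad\text{for all }a\text{ with }Za\in K. \tag{4.3}
$$

### 4.2 Solutions with $n\geq2$ and $N\leq4$

These are classes 5, 6 and 10–14. In class 14 the tensor multiplets vanish. In the others, the Hermitian part of (3.2) reads

$$
D_\mu\phi=-2\phi\operatorname{Re}\operatorname{tr}(\partial_\mu E\,E^{-1})=-\phi\,\partial_\mu\log\Delta .
$$

So for $n=2$ the general solution of the tensorini KSE is

$$
\phi^I=\frac{c^I}{\Delta},\qquad Dc^I=0,\qquad \tfrac1{12}\mathcal H^I_{\mu\nu\rho}\tilde\sigma^\mu\sigma^\nu\tilde\sigma^\rho=-2\phi^I\left(BE^{-1}-(BE^{-1})^\dagger\right). \tag{4.4}
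$$

All these spaces lie in $K_{19}$. Take the first two listed spinors as the columns of $E$, and define $p$ using $\psi_{19}$. The gaugini and hyperini KSEs are then

- (3.6), in classes 5 and 6;
- (3.6) and (3.7) with $a=i$, in classes 10–13;
- (3.6) and (3.7) with $a=\operatorname{Im}w$, in class 14.

The gaugini KSE can be integrated further. The real trace of $G=-EyE^{-1}$ gives $h\phi=0$. By (A.2), $\iota_\xi\mathcal F=0$ for the vector field $\xi$ of every Killing spinor. Conversely, these two conditions give $G\epsilon=-\epsilon\,y_Z$ for each $Z$ in the class. Comparing $Z$, $W$ and $Z+W$ for independent spinors shows that $y_Z$ does not depend on $Z$. Thus they solve the gaugini KSE and determine $y$.

The vector fields $\xi$ span $\ell_u,\ell_v,\ell_1$, together with $a^m\ell_m$ when $N=4$. Each of the listed spaces satisfies (3.1), so this distribution is integrable by (A.7). For $h=0$, the general local solution is therefore the pull-back of an arbitrary connection on the space of leaves. This space has dimension three for $N=2$ and two for $N=4$. For example, it is the 3-sphere of directions of $w$ in class 6, and the 2-sphere of directions of $\operatorname{Im}w$ in class 14.

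With $q=0$, all these configurations solve (2.2), for any gauge group and any $d^I_{rs}$. The first source vanishes because the space of leaves has no 4-forms. The second vanishes because

$$
-\tfrac14\mathcal F^r_{\mu\nu}\mathcal F^{s\,\mu\nu}=\operatorname{Re}\operatorname{tr}(G^rG^s)=-2Y^r_aY^s_a .
$$

For the left-hand sides, apply $\sigma^\mu\partial_\mu$ to the tensorini KSE and use $\sigma^\mu M\sigma_\mu=-4\sigma^\mu\partial_\mu\phi$. This gives $(\sigma^\mu\partial_\mu M)E=0$, which is equivalent to $\Box\phi=0$ and $d\mathcal H=0$.

### 4.3 Solutions with $N>4$

The lemma and (3.8) give $\mathcal F=Y=h\phi=0$. The remaining fields follow from (3.3), (3.8), (4.4) and section 3.4.4. They are listed in table 2, where

$$
\mathcal H_{\rm wave}=-\frac{2c}{(1+u^2)^2}\,du\wedge(dx^1\wedge dx^2+dx^3\wedge dx^4). \tag{4.5}
$$

| Class | $N$ | $\phi$ | $\mathcal H$ | $q$ |
|---|---|---|---|---|
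| 15 | 6 | $c/(1+u^2)$ | $\mathcal H_{\rm wave}$ | $(u+i)^{-2}q_0$ |
| 16 | 8 | $c$ | 0 | $q_0$ |
| 17 | 8 | $c/(1+u^2)$ | $\mathcal H_{\rm wave}$ | 0 |
| 18 | 8 | $c/(w\bar w)$ | $-\frac12(1+*)(du\wedge dv\wedge D\phi)$ | 0 |
| 19 | 8 | 0 | 0 | $z^{-2}q_0$ |
| 20 | 8 | 0 | 0 | $\psi_{20}\,q_0$ |
| 21 | 8 | 0 | 0 | $(u+i)^{-2}q_0$ |
| 22 | 16 | 0 | 0 | 0 |

*Table 2. All configurations with more than four supersymmetries. The parameters $c^I$ and $q_0$ are covariantly constant, and $h^r_Ic^I=0$.*

Class 16 consists of the vacua which are called maximally supersymmetric in [3, 4]. Class 18 is the self-dual string with vanishing asymptotic scalar, and class 19 is the 3-brane defect. Classes 17 and 21 are smooth plane waves. Each preserves eight supersymmetries, and their superposition preserves the six in $K_{17}\cap K_{21}=K_{15}$.

### 4.4 Every class occurs

We now give, near a generic point, a solution of the free model whose space of Killing spinors is exactly $K_A$.

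The zero solution gives class 22. A non-zero solution in any of classes 16–21 of table 2 has $8\le N<16$, so it has exactly eight Killing spinors by section 3. In class 16 we may take $q_0=0$. For classes 10–14, let $\mathcal F$ be the pull-back of an area form on the space of leaves. There are no further Killing spinors, since $\mathcal F\neq0$ forces $N\leq4$.

If solutions are placed in different multiplets, their spaces of Killing spinors intersect. Let $K'_{10}$ and $K'_{12}$ be the spaces equivalent to $K_{10}$ and $K_{12}$ in which $\mathbb C$ is replaced by $\mathbb R+j\mathbb R$. We obtain successively

$$
\begin{aligned}
&K_{15}=K_{17}\cap K_{21},&&K_8=K_{16}\cap K_{17},&&K_9=K_{17}\cap K_{18},&&K_3=K_8\cap K_{10},\\
&K_4=K_9\cap K_{11},&&K_5=K_{10}\cap K'_{10},&&K_6=K_{12}\cap K'_{12},&&K_1=K_5\cap K_8.
\end{aligned}
$$

For class 7, add a hypermultiplet $q=\bar w$ to a solution of class 8. Since $\tau_ma\bar\tau_m=4\operatorname{Re}a$, the spinor $e_2a$ remains Killing exactly when $a$ is imaginary.

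For class 2, add a vector multiplet to a solution of class 9. At one point choose $G=-\epsilon j\epsilon^\dagger/\epsilon^\dagger\epsilon$, where $\epsilon=t_1$. The corresponding 2-form is annihilated by $\xi$. Extend it with constant coefficients in coordinates in which $\xi$ is a coordinate vector field, and define $y$ by (4.2). Then $d\mathcal F=0$ and $t_1$ is Killing, but $t_1i$ is not, because $y=j$ at the chosen point. By section 3.2, $K=t_1\mathbb R$. This completes the proof of the theorem.

## 5 Localized solutions without Stückelberg couplings

### 5.1 The conformal frame

We construct solutions of (2.2) in class 9, with a compact gauge group and $q=y=0$. Define

$$
\mathcal T=\tfrac12(1+x\cdot x)+ix^0=\varrho\,e^{it},\qquad \mathcal Z=\tfrac12(1-x\cdot x)+ix^5. \tag{5.1}
$$

Then $\varrho>0$ everywhere and $|\mathcal Z|^2+|w|^2=\varrho^2$. The time $t$ and the unit vector $(\mathcal Z,w)/\varrho$ give the usual conformal embedding of $\mathbb R^{5,1}$ in $\mathbb R\times S^5$.

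By (4.1), $\xi$ multiplies each of $\mathcal T$, $\mathcal Z$ and $w$ on the left by $u+i$. So $\xi$ is the sum of $\partial_t$ and the unit Hopf vector field of $S^5$. Let $\theta$ be the 1-form dual to the latter, and let $J$ be the Kähler form of $\mathbb{CP}^2$. In the rescaled metric,

$$
\varrho^{-2}ds^2=-dt^2+\theta^2+ds^2(\mathbb{CP}^2),\qquad \xi^\flat=\theta-dt,\qquad d\theta=2J,\qquad \nabla\!\cdot\xi=0. \tag{5.2}
$$

We orient $\mathbb{CP}^2$ by ${\rm vol}_4=\frac12J\wedge J$.

Two duality signs have to be fixed. The 2-forms annihilated by $\xi$ form the algebra $\mathfrak{so}(4)\ltimes\mathbb R^4$. By (A.2), they act on $\epsilon$ as right multiplication by imaginary quaternions. This is a homomorphism onto $\mathfrak{sp}(1)$, whose kernel consists of $\mathbb R^4$ and one $\mathfrak{su}(2)$ factor. By (A.1) in this frame, $\gamma(J)\epsilon=-\epsilon\,\eta^\dagger\epsilon=-\epsilon i\neq0$. Hence it is the anti-self-dual forms on $\mathbb{CP}^2$ which annihilate $\epsilon$.

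The two eigenspaces of $*$ on 3-forms are spanned by

$$
(\theta\pm dt)\wedge\alpha^+,\qquad(\theta\mp dt)\wedge\alpha^-,\qquad\theta\wedge dt\wedge\beta\mp *_4\beta, \tag{5.3}
$$

where $\alpha^+$ is self-dual, $\alpha^-$ is anti-self-dual and $\beta$ is a 1-form on $\mathbb{CP}^2$. The solution of class 17 satisfies (4.2) for $t_1$ with $\phi\neq0$. For its self-dual $\mathcal H$, the horizontal part of $\iota_\xi\mathcal H$ is therefore $-2\phi J\ne0$. This selects the upper signs in (5.3).

### 5.2 Smooth solutions from instantons

Let $\mathcal F$ be the curvature of any anti-self-dual connection on $\mathbb{CP}^2$. It solves the gaugini KSE with $y=0$. Let $\phi$ be a function and $\alpha$ an anti-self-dual 2-form on $\mathbb{CP}^2$, and set

$$
\mathcal H=-\phi\,(\theta+dt)\wedge J-\theta\wedge dt\wedge d\phi+*_4d\phi+(\theta-dt)\wedge\alpha. \tag{5.4}
$$

This form is self-dual by (5.3), and $\iota_\xi\mathcal H=-2\phi J+(\theta-dt)\wedge d\phi=-d(\phi\,\xi^\flat)$. So (4.2) holds. Its exterior derivative is

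$$
d\mathcal H=(\nabla^2\phi-4\phi)\,{\rm vol}_4+(\theta-dt)\wedge d(\phi J-\alpha).
$$

The first equation of (2.2) thus reduces to

$$
(\nabla^2-4)\phi^I=-\tfrac12d^I_{rs}\mathcal F^r_{mn}\mathcal F^{s\,mn},\qquad d(\phi^IJ-\alpha^I)=0. \tag{5.5}
$$

The first of these is also the scalar equation of (2.2), because the conformal mass squared on $\mathbb R\times S^5$ is 4. It has a unique smooth solution, since $4-\nabla^2$ is a positive elliptic operator on a compact manifold.

To solve the second, let $\phi_0$ be the mean value of $\phi$, choose $\chi$ with $\nabla^2\chi=\phi-\phi_0$, and set

$$
\alpha=(\phi-\phi_0)J-4i\,\partial\bar\partial\chi. \tag{5.6}
$$

The self-dual part of $4i\partial\bar\partial\chi$ is $(\nabla^2\chi)J$, so $\alpha$ is anti-self-dual. Moreover $\phi J-\alpha=\phi_0J+4i\partial\bar\partial\chi$ is closed.

Every instanton on $\mathbb{CP}^2$ therefore gives a solution. There are many: by Donaldson's theorem [15], every stable holomorphic bundle on $\mathbb{CP}^2$ with trivial determinant carries an anti-self-dual connection.

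To return to Minkowski space, pull back the forms and multiply $\phi$ by $\varrho^{-2}$. The result is smooth on all of $\mathbb R^{5,1}$. At fixed $x^0$ and large spatial radius $R$, we have $\varrho\sim R^2/2$. The Cartesian components of $dt$, and of the pull-back of any 1-form on $S^5$, are $O(R^{-2})$. Hence

$$
\phi=O(R^{-4}),\qquad\mathcal F=O(R^{-4}),\qquad\mathcal H=O(R^{-6}) \tag{5.7}
$$

in every spatial direction. If $\mathcal F\neq0$, the theorem shows that $K=t_1\mathbb H$ exactly. These solutions preserve four supersymmetries, and none of them is a Poincaré supersymmetry.

An explicit example is the Levi-Civita connection on the bundle of anti-self-dual 2-forms. It is a non-flat $SO(3)$ instanton, because $\mathbb{CP}^2$ is Einstein with positive scalar curvature. It is also homogeneous, so in the frame (5.2) the scalars are constant:

$$
\phi^I=\tfrac18d^I_{rs}\mathcal F^r_{mn}\mathcal F^{s\,mn},\qquad \mathcal H^I=-\phi^I(\theta+dt)\wedge J. \tag{5.8}
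$$

## 6 Concluding remarks

Including the special supersymmetries enlarges the classification of [3, 4] from 7 classes to 22, and from 6 to 17 in the absence of hypermultiplets. No configuration has 5 or 7 supersymmetries, and only the trivial one has more than 8. Since the KSEs are Weyl covariant, these results also hold locally on every conformally flat spacetime.

Table 1 constrains every model of [1, 2], and section 4.4 shows that it cannot be shortened in general. The field equations of a particular interacting model may still exclude some classes. Likewise, the solutions of section 5 are established for the minimal model with $h=g=0$. The extended and Lagrangian models impose an additional equation on the vector fields, which we have not solved for general instantons.

## Appendix A The integrability conditions of the KSEs

### A.1 Bilinears

Fix $Z\neq0$ and put

$$
\xi=\xi^\mu\sigma_\mu=\epsilon\epsilon^\dagger,\qquad\Lambda=\epsilon\eta^\dagger,\qquad\lambda=\operatorname{Re}(\epsilon^\dagger\eta),\qquad\omega=\Omega(Z,Z).
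$$

Then $2\epsilon^\dagger\eta=2\lambda-\omega$. For any 2-form $L$ and vector $X$, the Clifford relation gives $\gamma(L)X+X\gamma(L)^\dagger=L_{\mu\nu}X^\nu\sigma^\mu$. Differentiating $\xi$ and using this identity, we find

$$
\begin{gathered}
(\partial_\mu\xi^\nu)\sigma_\nu=\Lambda\sigma_\mu+\sigma_\mu\Lambda^\dagger,\qquad(\partial_\mu\xi^\nu)\tilde\sigma^\mu=\tilde\sigma^\nu\Lambda+\Lambda^\dagger\tilde\sigma^\nu,\\
\partial_{(\mu}\xi_{\nu)}=\lambda g_{\mu\nu},\qquad 2\Lambda=\lambda-\gamma(d\xi^\flat).
\end{gathered} \tag{A.1}
$$

The second relation follows from the first by taking real traces with $\sigma_\mu$.

Where $\epsilon\neq0$, the equation $G\epsilon=-\epsilon y$ holds for some imaginary $y$ if and only if $G\xi+\xi G^\dagger=0$. This is

$$
\iota_\xi\mathcal F=h\phi\,\xi^\flat. \tag{A.2}
$$

Multiplying the adjoint of the tensorini KSE on the left by $\epsilon$ gives the equivalent equation $\xi M^\dagger+4\phi\Lambda=0$. By self-duality, the Clifford product of $\xi$ with $\mathcal H$ may be replaced by their anticommutator. So

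$$
\xi M^\dagger=-2\gamma(\iota_\xi\mathcal H)+2\gamma(\xi^\flat\wedge D\phi)+D_\xi\phi .
$$

With (A.1), the tensorini KSE becomes

$$
\iota_\xi\mathcal H=-D(\phi\,\xi^\flat),\qquad D_\xi\phi=-2\lambda\phi. \tag{A.3}
$$

Multiplying the hyperini KSE on the left by $\epsilon^\dagger$, and using $\epsilon^\dagger\tilde\sigma^\mu\epsilon=2\xi^\mu$, gives

$$
\mathcal D_\xi q=(\omega-2\lambda)q. \tag{A.4}
$$

### A.2 Proof of closure

Let $Z$ and $W$ be Killing, write $(\epsilon',\eta')$ for the spinors of $W$, and abbreviate $\Omega=\Omega(Z,W)$. Then

$$
\partial_\xi\epsilon'=\epsilon\epsilon^\dagger\eta'=\Lambda\epsilon'-\epsilon\,\Omega. \tag{A.5}
$$

We must show that $Z\Omega-W\omega$ solves the three KSEs. For the tensorini KSE this follows from $\mathbb H$-linearity.

For the gaugini KSE, equations (2.1), (A.2) and (A.3) give

$$
\iota_\xi D\mathcal F+D\iota_\xi\mathcal F=h\left(\iota_\xi\mathcal H+D(\phi\,\xi^\flat)\right)=0 .
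$$

In components, $D_\xi\mathcal F_{\mu\nu}+\partial_\mu\xi^\kappa\mathcal F_{\kappa\nu}+\partial_\nu\xi^\kappa\mathcal F_{\mu\kappa}=0$. Contract this with $\sigma^\mu\tilde\sigma^\nu$, and use (A.1) and $D_\xi\phi=-2\lambda\phi$. The result is

$$
D_\xi G+[G,\Lambda]+2\lambda G=0. \tag{A.6}
$$

Write $\mathcal G(\epsilon)=G\epsilon+\epsilon y$. Differentiating $\mathcal G(\epsilon')=0$ along $\xi$, and using (A.5) and (A.6), we obtain

$$
\mathcal G(\epsilon\,\Omega)=\epsilon'(D_\xi y+2\lambda y).
$$

Every solution $\epsilon'$ also satisfies $\mathcal G(\epsilon'\omega)=\epsilon'[\omega,y]$. Taking $W=Z$ therefore shows that $D_\xi y+2\lambda y=[\omega,y]$. For general $W$ it follows that $\mathcal G(\epsilon\Omega-\epsilon'\omega)=0$.

For the hyperini KSE, equations (2.1) and (A.2) give $\xi^\nu[\mathcal D_\nu,\mathcal D_\mu]q=0$. Differentiating (A.4) then gives

$$
\mathcal D_\xi\mathcal D_\mu q=(\omega-2\lambda)\mathcal D_\mu q-2(\partial_\mu\lambda)q-(\partial_\mu\xi^\nu)\mathcal D_\nu q .
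$$

Also $\tilde\sigma^\mu\partial_\mu\lambda=2\eta\eta^\dagger$. Using these relations with (A.1), (A.5) and $Q(W)=0$, we find

$$
\begin{aligned}
0=\mathcal D_\xi Q(W)&=Q(W\omega)-\tilde\sigma^\mu\epsilon\,\Omega\,\mathcal D_\mu q-4\eta\eta^\dagger\epsilon'q-\Lambda^\dagger\tilde\sigma^\mu\epsilon'\,\mathcal D_\mu q\\
&=Q(W\omega)-\tilde\sigma^\mu\epsilon\,\Omega\,\mathcal D_\mu q-4\eta\,(\eta^\dagger\epsilon'-\epsilon^\dagger\eta')\,q\\
&=Q(W\omega-Z\Omega).
\end{aligned}
$$

This proves (3.1).

Finally, put $\xi'=\epsilon'\epsilon'^\dagger$ and $\epsilon''=\epsilon\Omega-\epsilon'\omega$. Since $\omega$ is imaginary, (A.1) and (A.5) give the Lie bracket

$$
[\xi,\xi']=-\epsilon\,\Omega\,\epsilon'^\dagger-\epsilon'\,\bar\Omega\,\epsilon^\dagger=-\left(\epsilon''\epsilon'^\dagger+\epsilon'\epsilon''^\dagger\right). \tag{A.7}
$$

So the vector bilinears of any space satisfying (3.1) span a Lie algebra.
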